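\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Ergodic operators without weakly mixing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that an ergodic linear operator need not admit any weakly mixing invariant measure other than point masses. Given an infinite countable subgroup $G$ of the unit circle, a topologically mixing ergodic operator is constructed all of whose invariant measures have discrete spectrum contained in $G$. This is done on Hilbert space and, more generally, on every complex separable Banach space with an unconditional Schauder decomposition. The proof expands weighted translation groups in suitable bases and transfers their dynamics through two quasiconjugacies with sequence spaces. The same phenomenon is obtained for $C_0$-semigroups.
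\end{abstract}

\section{Introduction and preliminaries}

Let $T$ be a bounded linear operator on a separable Banach space $X$. One calls $T$ \emph{hypercyclic} when it has a dense orbit, and \emph{chaotic} when in addition its periodic points are dense. It is \emph{topologically mixing} when any two non-empty open sets $O,O'$ satisfy $T^nO\cap O'\neq\emptyset$ for all large $n$. Herrero asked whether $T\oplus T$ must be hypercyclic along with $T$, that is, whether linearity turns transitivity into topological weak mixing. De la Rosa and Read \cite{DR} showed that it does not, and Bayart and Matheron \cite{BM07} found a counterexample on Hilbert space. The books \cite{BM09,GP11} contain the background.

Invariant measures were brought to the centre of the theory by Flytzanis \cite{Fl} and by Bayart and Grivaux \cite{BG06,BG07}. In this paper \emph{measure} means Borel probability measure. The operator $T$ is called \emph{ergodic} if it has an ergodic invariant measure with full support. By Birkhoff's theorem, $T$ is then \emph{frequently hypercyclic}: some orbit visits each non-empty open set along a set of times of positive lower density. An invariant measure $\mu$ is \emph{weakly mixing} if $\mu\otimes\mu$ is ergodic for $T\oplus T$. Equivalently, the operator $\psi\mapsto\psi\circ T$ on $L^2(\mu)$ has only constant eigenfunctions. The measure-theoretic form of Herrero's problem is therefore the following.

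\begin{quote}
\emph{Does every ergodic operator admit a weakly mixing invariant measure with full support?}
\end{quote}

Several facts point to a positive answer. Frequently hypercyclic operators are topologically weakly mixing \cite{GP05}, so the examples of \cite{DR,BM07} are not ergodic. For Gaussian measures, ergodicity and weak mixing coincide \cite[Chapter 5]{BM09}. Moreover, the two standard sufficient conditions for ergodicity both give more. A perfectly spanning set of unimodular eigenvectors yields a weakly mixing measure with full support \cite{BM16}. The Frequent Hypercyclicity Criterion yields a strongly mixing one, for operators \cite{MP13} and for semigroups \cite{MP15}. There are even \emph{universal} operators, which model every aperiodic ergodic system by a measure with full support \cite{GW}.

The closest earlier result is due to Grivaux, Matheron and Menet \cite{GMM}, whose last section collects problems on ergodic operators and on direct sums. They found ergodic operators on Hilbert space with only countably many unimodular eigenvalues, and hence with no ergodic Gaussian measure of full support. This does not decide the question, because eigenvalues do not control arbitrary measures. Indeed, Zhao \cite[Theorem 21.19]{Zhao} has recently obtained a universal operator on Hilbert space with no unimodular eigenvalue at all. To our knowledge, the question has not been answered on any Banach space.

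We recall that an invariant measure $\mu$ has \emph{discrete spectrum} if the eigenfunctions of $\psi\mapsto\psi\circ T$ span a dense subspace of $L^2(\mu)$. Such a measure is weakly mixing only if it is a point mass. By the Halmos--von Neumann theorem \cite[Chapter 3]{Wa}, for each countable subgroup $G$ of the unit circle there is, up to isomorphism, exactly one ergodic system with discrete spectrum and group of eigenvalues $G$. It is a rotation of a compact abelian group, and we denote it by $R_G$. If $G'\subseteq G$, then $R_{G'}$ is a factor of $R_G$.

An \emph{unconditional Schauder decomposition} of $X$ is an infinite sequence of non-zero closed subspaces $X_n$ such that each $x\in X$ is, in a unique way, the sum of an unconditionally convergent series $\sum x_n$ with $x_n\in X_n$. The spaces $c_0$, $C[0,1]$, and $\ell^p$, $L^p[0,1]$ for $1\le p<\infty$ have one. De la Rosa, Frerick, Grivaux and Peris \cite{DFGP} proved that every complex separable Banach space with such a decomposition supports an ergodic operator. Some hypothesis on the space is needed \cite{Sh}.

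The layout of our transfer step follows Mangino and Murillo-Arcila \cite{MM}. They expand the functions of a weighted space in a Schauder basis, so that translation becomes an operator on a space $c_0(I)$ of vanishing sequences. They then move dynamical properties in both directions by a pair of \emph{quasiconjugacies}, that is, continuous intertwining maps with dense range. To build our operator, we expand infinitely many weighted translation groups on the circle, couple the resulting blocks of coordinates, and place $X$ between $\ell^1(I)$ and $c_0(I)$ by two quasiconjugacies.

Three other ideas are borrowed. Cyclic blocks which cannot act on earlier blocks without becoming large for a long time are due to Menet \cite{Me} and were developed in \cite{GMM}. Ergodic measures are built from rare excursions away from $0$ in \cite{GM,GMM}. Nuclear perturbations of diagonal operators are used to reach general spaces in \cite{DFGP}.

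In this paper we answer the question above in the negative. The main result is Theorem \ref{main}, proved in the last section. On each of the spaces of \cite{DFGP}, and for each infinite countable group $G$ of unimodular numbers, it provides a topologically mixing operator which models $R_G$ with full support, while \emph{every} invariant measure has discrete spectrum contained in $G$. No moment or support condition is imposed on the measures. Theorem \ref{main} is deduced from Theorems \ref{lone} and \ref{czero}, which deal with sequence spaces. Semigroups are treated in Theorem \ref{semigroup}.

\section{Coupled translation groups on sequence spaces}

Scalars are complex. We write $\N=\{1,2,\dots\}$, $\T=\R/\Z$ and $\ee(s)=\exp(2\pi i s)$, and we identify arcs of $\T$ with real intervals. Throughout this section, $G$ is a fixed infinite countable subgroup of the unit circle. We first choose the speeds of the translations.

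\begin{lem}\label{speeds}
There are real numbers $\theta_k$, $k\in\N$, such that $2^{-k}<\theta_k<2^{1-k}$ and the numbers $\ee(\theta_k)$ generate $G$.
\end{lem}

\begin{proof}
Since $G$ is infinite, $\widetilde G=\{s\in\R:\ee(s)\in G\}$ is a dense subgroup of $\R$. Write $G=\{\ee(\gamma_r):r\in\N\}$ with $2\le\gamma_r<3$. Fix $r$ and put $\alpha=2^{-2r}$. As $\gamma_r-\frac32\alpha>4\alpha$, there is $m\in\N$ such that $(\gamma_r-\frac32\alpha)/m$ lies in $(2\alpha,4\alpha)$. Take $\theta_{2r-1}\in\widetilde G\cap(2\alpha,4\alpha)$ so close to this number that $\theta_{2r}:=\gamma_r-m\theta_{2r-1}$ lies in $(\alpha,2\alpha)$. Then $\theta_{2r}\in\widetilde G$ and $\gamma_r=m\theta_{2r-1}+\theta_{2r}$.
\end{proof}

For $k\in\N$ we set
\[
b_k=\frac1{4k^4},\qquad h_k=\frac1{4k^2},\qquad
\Delta_k=[-b_k,b_k],\qquad H_k=[b_k,b_k+h_k].
\]
The weight $\rho_k$ on $\T$ is equal to $k^{20}$ on $H_k$ and to $k^{-20}$ elsewhere. A function travelling round the $k$th circle will act on the earlier blocks only while it crosses $\Delta_k$. Immediately afterwards it has to cross the much longer arc $H_k$, where the weight is large.

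Let $V_k$ be the space of trigonometric polynomials of degree at most $k^9$, with the norm $\norm{p}_{\rho_k}=\sup_{s\in\T}\rho_k(s)|p(s)|$. Its dimension is $d_k=2k^9+1\le3k^9$. By Auerbach's lemma, $V_k$ has a basis $(p_{k,a})_{1\le a\le d_k}$ such that the $p_{k,a}$ and their coefficient functionals $p_{k,a}^*$ all have norm $1$. Hence
\begin{equation}\label{auerbach}
\max_a|p_{k,a}^*(p)|\le\norm{p}_{\rho_k}\le\sum_a|p_{k,a}^*(p)|,\qquad p\in V_k.
\end{equation}

We now define disjoint finite sets $I_0,I_1,\dots$ by induction. We let $Y_k$ be the space of sequences indexed by $I_0\cup\dots\cup I_k$, with unit vectors $e_\nu$, so that $Y_{k-1}\subseteq Y_k$. At the same time we define a representation $\omega\mapsto U_\omega$ of the compact group $\T^\N$ on $Y_k$, extending the one on $Y_{k-1}$, and a basis $\B_k\supseteq\B_{k-1}$ of $Y_k$. Each $f\in\B_k$ will satisfy $\norm f_1=1$ and
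\begin{equation}\label{char}
U_\omega f=\chi_f(\omega)f,\qquad
\chi_f(\omega)=\ee\Bigl(\sum_{l=1}^k m_l\omega_l\Bigr),
\end{equation}
for some integers $m_l$ with $|m_l|\le l^9$. Denoting by $f^*$ the coefficient functionals of these bases, we put
\[
\norm y_*=\sum_f|f^*(y)|,\qquad
C_k=\max\{\norm y_*:y\in Y_k,\ \norm y_\infty\le1\}.
\]
Observe that $\norm y_\infty\le\norm y_1\le\norm y_*=\norm{U_\omega y}_*$. Also, $(C_k)$ is non-decreasing and $C_k\ge\dim Y_k$.

To start, let $I_0=\{\nu_0\}$, $f_0=e_{\nu_0}$, $\B_0=\{f_0\}$ and $U_\omega f_0=f_0$. Then $C_0=1$.

At step $k\ge1$, let $j(k)$ be the largest integer $j\ge0$ such that
\begin{equation}\label{jk}
2^j\le k\quad\text{and}\quad C_j\le k.
\end{equation}
In particular $j(k)<k$. Let $\V_k$ be the space of functions $g=\sum_{f\in\B_{j(k)}}g_f\,f$ from $\T$ to $Y_{j(k)}$ with all $g_f\in V_k$. The group $\T^\N$ acts on $\V_k$ by translation:
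\[
(S_\omega g)(s)=U_\omega\bigl(g(s-\omega_k)\bigr).
\]
Put $I_k=\{k\}\times\B_{j(k)}\times\{1,\dots,d_k\}$, so that $\#I_k\le3k^{10}$. Define linear maps from $\V_k$ to $Y_k$ by
\[
\iota_kg=\sum_{f,a}p_{k,a}^*(g_f)\,e_{(k,f,a)},\qquad
L_kg=\int_{\Delta_k}g(s)\,ds,\qquad J_k=\iota_k+L_k.
\]
The map $\iota_k$ is a bijection onto the sequences supported by $I_k$, while $L_k$ takes values in $Y_{j(k)}\subseteq Y_{k-1}$. Hence $J_k$ is injective and $Y_k=Y_{k-1}\oplus J_k\V_k$. We extend the representation by
\begin{equation}\label{action}
U_\omega J_kg=J_kS_\omega g,\qquad g\in\V_k.
\end{equation}
Finally, we obtain $\B_k$ by adding to $\B_{k-1}$ the vectors
\begin{equation}\label{newbasis}
\frac{J_k(\ee(m\,\cdot)f)}{\norm{J_k(\ee(m\,\cdot)f)}_1},\qquad f\in\B_{j(k)},\ |m|\le k^9.
\end{equation}
They form a basis of $J_k\V_k$, and their characters are $\chi_f(\omega)\ee(-m\omega_k)$. This completes the induction.

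By \eqref{jk}, $j(k)\to\infty$. We write $I=\bigcup I_k$, $Y=\bigcup Y_k$ and $\B=\bigcup\B_k$, and we let $\pi_k$ be the coordinate projection onto $Y_k$. Thus $Y$ is the space of finitely supported sequences on $I$, and the $f^*$ are linear functionals defined on $Y$ only. From \eqref{auerbach} we get, for $g\in\V_k$ and $s\in\T$,
\begin{gather}
\norm{\iota_kg}_1\le d_k\sum_f\norm{g_f}_{\rho_k},\label{upper}\\
\rho_k(s)\norm{g(s)}_*\le\norm{\iota_kg}_1\le3k^{10}\norm{\iota_kg}_\infty.\label{lower}
\end{gather}

For $t\in\R$ let $t\theta=(t\theta_k)_k\in\T^\N$, and define $T_t=U_{t\theta}$ on $Y$. In the notation of \eqref{char},
\[
T_tf=\ee(t\lambda_f)f,\qquad\text{where }\lambda_f=\sum_l m_l\theta_l.
\]
We have $\ee(\lambda_f)\in G$ and $|\lambda_f|\le\sum_l l^92^{1-l}<\infty$. Put $\lambda_{\nu_0}=0$, and $\lambda_\nu=\lambda_f$ for $\nu=(k,f,a)$. The set $\Lambda=\{\lambda_f:f\in\B\}$ is infinite, since it contains every $\theta_k$. As $j(k)\to\infty$, each element of $\Lambda$ is equal to $\lambda_\nu$ for infinitely many $\nu\in I$.

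\begin{lem}\label{generator}
The generator $A$ of $(T_t)_{t\in\R}$ on $Y$ has the form
\[
Ae_\nu=2\pi i\lambda_\nu e_\nu+Ne_\nu,\qquad\text{with }\sum_{\nu\in I}\norm{Ne_\nu}_1<\infty.
\]
Consequently, $A$ extends to a bounded operator on $\ell^1(I)$ and on $c_0(I)$, and on both spaces $\exp(tA)$ extends $T_t$.
\end{lem}

\begin{proof}
We have $Ae_{\nu_0}=0$. Let $\nu=(k,f,a)$ and $p=p_{k,a}$. Then $e_\nu=J_k(pf)-L_k(pf)$, and $L_k(pf)$ is a multiple of $f$. By \eqref{action},
\[
T_te_\nu=\ee(t\lambda_f)\bigl[J_k(p(\cdot-t\theta_k)f)-L_k(pf)\bigr].
\]
Differentiating at $t=0$, we find the stated form with $Ne_\nu=-\theta_kJ_k(p'f)$. Since $\sup|p|\le k^{20}$, Bernstein's inequality gives $\sup|p'|\le2\pi k^{29}$. By \eqref{upper},
\[
\norm{Ne_\nu}_1\le\theta_k(d_kk^{20}+1)\sup|p'|\le16\pi k^{58}2^{-k}.
\]
As $\#I_k\le3k^{10}$, the series converges. The last assertion follows because $(\lambda_\nu)$ is bounded and each finite-dimensional space $Y_k$ is invariant.
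\end{proof}

We keep the notation $T_t$ for these extensions. The operators $U_\omega$ will be applied only to elements of $Y$.

Let $\kappa_k\in V_k$ be the multiple of $\cos^{2k^9}(\pi s)$ with integral $1$, and let $\Gamma_k=[-2b_k,2b_k+h_k]$. For $y\in Y_{j(k)}$ we define
\[
W_ky=J_k(\kappa_ky).
\]
This vector is close to $y$, but most of its translates are close to $0$.

\begin{lem}\label{bump}
There is a sequence $\eta_k\to0$ such that, for all $k\in\N$ and $y\in Y_{j(k)}$:
\begin{itemize}
\item[\rm(a)] $\norm{W_ky-y}_1\le\eta_k\norm y_*$,
\item[\rm(b)] $\norm{U_\omega W_ky}_1\le\eta_k\norm y_*$ whenever $\omega_k\notin\Gamma_k$.
\end{itemize}
\end{lem}

\begin{proof}
We use $\int_0^1\cos^{2n}(\pi s)\,ds=4^{-n}\binom{2n}{n}\ge1/(2n+1)$ and $\cos x\le\exp(-x^2/2)$ for $|x|\le\pi/2$. They show that $0\le\kappa_k\le d_k$ on $\T$, and that
\begin{equation}\label{tail}
\kappa_k(s)\le d_k\exp(-\pi^2k^9b_k^2)\le d_k\exp(-k/2)\qquad\text{if }b_k\le|s|\le\tfrac12.
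\end{equation}
By \eqref{action}, $U_\omega W_ky=\iota_kg+L_kg$ with $g=\kappa_k(\cdot-\omega_k)U_\omega y$.

Suppose that $\omega=0$ or that $\omega_k\notin\Gamma_k$. In both cases $\omega_k$ is at distance at least $b_k$ from $H_k$. Hence \eqref{upper} and \eqref{tail} give
\[
\norm{\iota_kg}_1\le d_k^2\max\{k^{-20},k^{20}\exp(-k/2)\}\norm y_*.
\]
Next, $L_kg=cU_\omega y$, where $c=\int_{\Delta_k}\kappa_k(s-\omega_k)\,ds$. By \eqref{tail}, we have $|c-1|\le d_k\exp(-k/2)$ in the first case and $|c|\le d_k\exp(-k/2)$ in the second. Since $d_k^2\le9k^{18}$, the lemma follows.
\end{proof}

Our first theorem shows that there is enough freedom for ergodicity, even in the strong norm of $\ell^1(I)$.

\begin{thm}\label{lone}
The group $(T_t)_{t\in\R}$ has the following properties on $\ell^1(I)$:
\begin{itemize}
\item[\rm(a)] for any non-empty open sets $O,O'$, we have $T_tO\cap O'\ne\emptyset$ for all large $t$,
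\item[\rm(b)] $T_1$ has an invariant measure $\mu$ with full support such that $(\ell^1(I),\mu,T_1)$ is isomorphic to $R_G$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Take $u\in O\cap Y$ and $v\in O'\cap Y$. Given a large $t$, choose $k$ with $4t\le2^k<8t$. Then $1/8<t\theta_k<1/2$, so $-t\theta_k\notin\Gamma_k$. The vector $y=v-T_tu$ lies in $Y_{j(k)}$ if $t$ is large, and $\norm y_*\le\norm u_*+\norm v_*$. Put $z_t=T_{-t}W_ky$. By Lemma \ref{bump}, both $z_t$ and $T_t(u+z_t)-v=W_ky-y$ tend to $0$ as $t\to\infty$. This proves (a).

(b) Let $K$ be the closure of $\{n\theta:n\in\Z\}$ in $\T^\N$, and let $\sigma$ be its Haar measure. The rotation of $K$ by $\theta$ is ergodic and has discrete spectrum. Its group of eigenvalues is generated by the $\ee(\theta_k)$, so it is $R_G$.

Set $K_k=\{\omega\in K:\omega_k\in\Gamma_k\}$. Under $\sigma$, the coordinate $\omega_k$ is uniformly distributed on the closed subgroup of $\T$ generated by $\theta_k$. This is either $\T$ or a finite group of order at least $1/\theta_k$. Therefore
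\[
\sigma(K_k)\le4b_k+h_k+\theta_k\longrightarrow0.
\]

Let $(u_r)_{r\in\N}$ be a sequence in $Y$ which is dense in $\ell^1(I)$. Starting from $k_0=0$ and $x_0=0$, we choose integers $k_0<k_1<\cdots$ and vectors $x_r\in Y_{k_r}$. To each $x_r$ we attach the set
\[
O_r=\{\omega\in K:\norm{U_\omega x_r-x_r}_1<2^{-r}\},
\]
which is an open neighbourhood of $0$ in $K$ and so has positive measure. At step $r\ge1$, take $y_r\in Y$ such that
\begin{equation}\label{yr}
\norm{x_{r-1}+y_r-u_r}_1\le2^{-r}\quad\text{and}\quad f^*(y_r)\ne0\ \text{ for all }f\in\B_r.
\end{equation}
Then take $k_r>k_{r-1}$ so large that $y_r\in Y_{j(k_r)}$ and
\begin{equation}\label{kr}
\eta_{k_r}\norm{y_r}_*\le\frac{2^{-r}}{C_{k_{r-1}}},\qquad
\sigma(K_{k_r})\le2^{-r}\min_{q<r}\sigma(O_q).
\end{equation}
Put $x_r=x_{r-1}+W_{k_r}y_r$. Lemma \ref{bump}(a) gives $\norm{x_r-u_r}_1\le2^{1-r}$.

Let $\Omega_r=K\setminus\bigcup_{q>r}K_{k_q}$ and $\Omega=\bigcup_r\Omega_r$. By \eqref{kr}, we have $\sigma(K\setminus\Omega_r)\le2^{-r}\sigma(O_r)$, so $\sigma(\Omega)=1$. By Lemma \ref{bump}(b) and \eqref{kr}, the limit
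\[
\Phi(\omega)=\lim_{r\to\infty}U_\omega x_r
\]
exists in $\ell^1(I)$ for every $\omega\in\Omega$, and
\begin{equation}\label{Phi}
\norm{\Phi(\omega)-U_\omega x_r}_1\le2^{-r}/C_{k_r},\qquad\omega\in\Omega_r.
\end{equation}
The map $\Phi$ is Borel, and $\Phi(\omega+\theta)=T_1\Phi(\omega)$ whenever $\omega$ and $\omega+\theta$ belong to $\Omega$. So the image $\mu$ of $\sigma$ under $\Phi$ is $T_1$-invariant. For $r\ge1$ the set $O_r\cap\Omega_r$ has positive measure, and on it $\norm{\Phi(\omega)-u_r}_1\le2^{2-r}$. Every tail of $(u_r)$ is dense, so $\mu$ has full support.

It remains to see that $\Phi$ is injective on $\Omega$, since an injective Borel map between standard Borel spaces is an isomorphism onto its image \cite[Section 15]{Ke}. The vector $W_{k_r}y_r$ lies in the span of $\B_{k_r}\setminus\B_{k_r-1}$. Hence, for each $f\in\B$, the sequence $f^*(x_r)$ is eventually equal to a constant $c_f$. By \eqref{Phi} and the definition of $C_{k_r}$,
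\[
\lim_{r\to\infty}f^*(\pi_{k_r}\Phi(\omega))=\chi_f(\omega)c_f,\qquad\omega\in\Omega.
\]
Thus $\Phi(\omega)$ determines $\chi_f(\omega)$ whenever $c_f\ne0$.

Now let $f\in\B$ be arbitrary, say $f\in\B_r$ with $r\ge1$. By \eqref{yr}, $f^*(y_r)\neq0$, and in particular $f\in\B_{j(k_r)}$. Let $f'$ be the vector \eqref{newbasis} with $k=k_r$ and $m=0$. Then $\chi_{f'}=\chi_f$, and $c_{f'}\ne0$ because $\kappa_{k_r}$ has integral $1$. So $\Phi(\omega)$ determines $\chi_f(\omega)$ for every $f\in\B$. Taking $f=f_0$ and $m=-1$ in \eqref{newbasis}, we see that each $\ee(\omega_k)$ is among these numbers. Hence $\Phi(\omega)$ determines $\omega$.
\end{proof}

We turn to the restrictions on invariant measures, for which we use the weak norm of $c_0(I)$. Every $x\in c_0(I)$ has a unique expansion
\[
x=\pi_0x+\sum_{k\ge1}\iota_kg_k(x),\qquad g_k(x)\in\V_k,\quad\norm{\iota_kg_k(x)}_\infty\le\norm x_\infty.
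\]
The action of the $l$th block on the earlier ones is described by the vector
\[
E_l(t,x)=L_lS_{t\theta}g_l(x)-T_tL_lg_l(x)\in Y_{j(l)}.
\]

\begin{lem}\label{drift}
For all $x\in c_0(I)$, $t\in\R$ and $k,l\in\N$,
\begin{gather}
\norm{E_l(t,x)}_*\le12\,|t|\,l^{30}2^{-l}\norm x_\infty,\label{Ebound}\\
\pi_kT_tx=T_t\pi_kx+\sum_{l>k}\pi_kE_l(t,x),\label{head}\\
(\pi_k-\pi_{k-1})T_tx=\iota_kS_{t\theta}g_k(x)+\sum_{l:\,j(l)\ge k}(\pi_k-\pi_{k-1})E_l(t,x).\label{block}
\end{gather}
\end{lem}

\begin{proof}
Let $g=g_l(x)$. By \eqref{lower}, $\norm{g(s)}_*\le3l^{30}\norm x_\infty$ for all $s$. We have
\[
E_l(t,x)=T_t\Bigl(\int_{\Delta_l-t\theta_l}g(s)\,ds-\int_{\Delta_l}g(s)\,ds\Bigr).
\]
The symmetric difference of the two arcs has length at most $2|t|\theta_l\le4|t|2^{-l}$, and $T_t$ preserves $\norm\cdot_*$. This gives \eqref{Ebound}.

Since $\iota_l=J_l-L_l$, it follows from \eqref{action} that
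\[
T_t\iota_lg_l(x)=\iota_lS_{t\theta}g_l(x)+E_l(t,x).
\]
Apply the bounded operator $T_t$ term by term to the expansion of $x$, and then project. This gives \eqref{head} and \eqref{block}.
\end{proof}

The next lemma is the key point. It says that an invariant measure very rarely sees the $k$th block acting on the earlier ones.

\begin{lem}\label{rare}
Let
\[
\Sigma_k=\Bigl\{x\in c_0(I):\norm x_\infty\le k,\ \max_{s\in\Delta_k}\norm{g_k(x)(s)}_*>1\Bigr\}.
\]
For all large $k$, every $T_1$-invariant measure $\mu$ on $c_0(I)$ satisfies $\mu(\Sigma_k)\le6k^{-2}$.
\end{lem}

\begin{proof}
We first claim that, for all large $k$ and all $n\in\N$,
\begin{equation}\label{noreturn}
x\in\Sigma_k\ \text{ and }\ 2b_k\le n\theta_k\le h_k\quad\Longrightarrow\quad T_nx\notin\Sigma_k.
\end{equation}
Indeed, let $g=g_k(x)$ and choose $s\in\Delta_k$ with $\norm{g(s)}_*>1$. The point $s+n\theta_k$ lies in $H_k$, and $\norm{(S_{n\theta}g)(s+n\theta_k)}_*=\norm{g(s)}_*>1$. By \eqref{lower},
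\[
\norm{\iota_kS_{n\theta}g}_\infty>k^{10}/3.
\]
If $j(l)\ge k$, then \eqref{jk} gives $n\le1/\theta_k\le2^k\le l$. So \eqref{Ebound} and \eqref{block} yield
\[
\norm{T_nx}_\infty\ge\frac{k^{10}}3-12k\sum_{l\ge1}l^{31}2^{-l}.
\]
The right-hand side exceeds $k$ when $k$ is large, which proves \eqref{noreturn}.

Let $k$ be so large that \eqref{noreturn} holds and $\theta_k\le b_k$. Let $M$ be the integer part of $h_k/\theta_k$, so that $M\ge h_k/(2\theta_k)$. Take any $x\in c_0(I)$ and consider the integers $n\in\{0,\dots,M-1\}$ for which $T_nx\in\Sigma_k$. By \eqref{noreturn}, any two of them differ by less than $2b_k/\theta_k$. So there are at most $2b_k/\theta_k+1\le3b_k/\theta_k$ of them. Since $\mu$ is invariant,
\[
\mu(\Sigma_k)=\int\frac1M\,\#\{0\le n<M:T_nx\in\Sigma_k\}\,d\mu(x)\le\frac{6b_k}{h_k}=\frac6{k^2}.\qedhere
\]
\end{proof}

\begin{thm}\label{czero}
Every $T_1$-invariant measure $\mu$ on $c_0(I)$ has discrete spectrum, and all its eigenvalues belong to $G$. If $\mu$ is invariant under every $T_t$, then the common eigenfunctions of the $T_t$ span a dense subspace of $L^2(\mu)$.
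\end{thm}

\begin{proof}
Let $Z$ be the Borel set of all $x\in c_0(I)$ such that the limit
\[
\phi_f(x)=\lim_{k\to\infty}f^*(\pi_kx)
\]
exists for every $f\in\B$. We show that the $\phi_f$ are eigenfunctions, and that they determine $x$ almost surely.

Since $\pi_kE_l(t,x)$ lies in $Y_{j(l)}$ and $C_{j(l)}\le l$, we have
\[
\norm{\pi_kE_l(t,x)}_*\le l\,\norm{\pi_kE_l(t,x)}_\infty\le l\,\norm{E_l(t,x)}_*.
\]
Hence \eqref{Ebound} and \eqref{head} give, for all $x\in c_0(I)$ and $t\in\R$,
\[
|f^*(\pi_kT_tx)-\ee(t\lambda_f)f^*(\pi_kx)|\le12\,|t|\,\norm x_\infty\sum_{l>k}l^{31}2^{-l}.
\]
The right-hand side tends to $0$ as $k\to\infty$. Therefore $T_tZ=Z$ and
\begin{equation}\label{eigen}
\phi_f(T_tx)=\ee(t\lambda_f)\phi_f(x),\qquad x\in Z.
\end{equation}

By Lemma \ref{rare} and the Borel--Cantelli lemma, $\mu$-almost every $x$ belongs to only finitely many $\Sigma_l$. Fix such an $x$. For all large $l$ we have $\norm x_\infty\le l$, so $\norm{g_l(x)(s)}_*\le1$ on $\Delta_l$, and consequently
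\[
\norm{L_lg_l(x)}_*\le2b_l.
\]
Now $\pi_lx-\pi_{l-1}x=J_lg_l(x)-L_lg_l(x)$, and $f^*$ vanishes on $J_l\V_l$ when $f\in\B_{l-1}$. It follows that, for all large $k$,
\[
\sum_{f\in\B_k}\sum_{l>k}|f^*(\pi_lx)-f^*(\pi_{l-1}x)|
\le\sum_{l>k}\norm{L_lg_l(x)}_*\le2\sum_{l>k}b_l.
\]
So $x\in Z$, and the $\norm\cdot_*$-distance from $\sum_{f\in\B_k}\phi_f(x)f$ to $\pi_kx$ is at most $2\sum_{l>k}b_l$. We conclude that, in $c_0(I)$,
\begin{equation}\label{expansion}
x=\lim_{k\to\infty}\sum_{f\in\B_k}\phi_f(x)f\qquad\text{for $\mu$-almost every }x.
\end{equation}

Put $\psi_f=\phi_f/(1+|\phi_f|)$. These functions are bounded and also satisfy \eqref{eigen}. By \eqref{expansion}, they generate the Borel $\sigma$-algebra up to $\mu$-null sets. By the Stone--Weierstrass theorem on a countable product of closed discs, the polynomials in the $\psi_f$ and $\overline{\psi_f}$ are therefore dense in $L^2(\mu)$. Each non-zero monomial is a common eigenfunction of the $T_t$, and its eigenvalue for $T_1$ belongs to $G$. Finally, eigenfunctions with distinct eigenvalues are orthogonal, so $T_1$ has no eigenvalue outside $G$ on $L^2(\mu)$.
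\end{proof}

\section{Ergodic operators on Banach spaces}

We now transfer the two theorems above to a single space. Ergodicity will be pushed forward from $\ell^1(I)$, and the description of the invariant measures will be pulled back from $c_0(I)$. We keep the notation of Section 2.

We shall use the following theorem of Ovsepian and Pe\l czy\'nski \cite{OP}. There is an absolute constant $c$ such that every separable infinite-dimensional Banach space has a biorthogonal sequence $(v_n,v_n^*)$ with $\norm{v_n}=1$ and $\norm{v_n^*}\le c$, in which the $v_n$ span a dense subspace and the $v_n^*$ separate points.

\begin{lem}\label{transfer}
Let $X$ be a complex separable Banach space with an unconditional Schauder decomposition. There are a bounded operator $A_X$ on $X$ and injective bounded operators $P:\ell^1(I)\to X$ and $Q:X\to c_0(I)$ with dense range such that, for every $t\in\R$, the following diagram commutes:
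\[
\begin{array}{ccccc}
\ell^1(I)&\stackrel{P}{\longrightarrow}&X&\stackrel{Q}{\longrightarrow}&c_0(I)\\[2pt]
{\downarrow}\,{\scriptstyle T_t}&&{\downarrow}\,{\scriptstyle\exp(tA_X)}&&{\downarrow}\,{\scriptstyle T_t}\\[2pt]
\ell^1(I)&\stackrel{P}{\longrightarrow}&X&\stackrel{Q}{\longrightarrow}&c_0(I)
\end{array}
\]
\end{lem}

\begin{proof}
By grouping the summands, we obtain an unconditional decomposition $(X_\lambda)_{\lambda\in\Lambda}$ of $X$ into infinite-dimensional subspaces. The associated projections $\Pi_\lambda$ are uniformly bounded. Since $\Lambda$ is bounded, unconditionality shows that
\[
Dx=\sum_{\lambda\in\Lambda}2\pi i\lambda\,\Pi_\lambda x
\]
defines a bounded operator on $X$.

In each $X_\lambda$ choose a biorthogonal sequence as above, indexed by the infinite set $\{\nu\in I:\lambda_\nu=\lambda\}$. Extend its functionals to $X$ by composing with $\Pi_\lambda$. We get a biorthogonal system $(v_\nu,v_\nu^*)_{\nu\in I}$ in $X$ with $\norm{v_\nu}=1$ and $\sup_\nu\norm{v_\nu^*}<\infty$. The $v_\nu$ span a dense subspace, and the $v_\nu^*$ separate points. Define
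\[
P\bigl[(a_\nu)_{\nu\in I}\bigr]=\sum_{\nu\in I}a_\nu v_\nu,\qquad Qx=(v_\nu^*(x))_{\nu\in I}.
\]
The operator $Q$ is bounded into $\ell^\infty(I)$ and $Qv_\nu=e_\nu$, so $Q$ maps $X$ into $c_0(I)$. Moreover, $QP$ is the inclusion of $\ell^1(I)$ in $c_0(I)$. Both $P$ and $Q$ are thus bounded, injective and have dense range.

By Lemma \ref{generator}, the formula
\[
A_Xx=Dx+\sum_{\nu\in I}v_\nu^*(x)\,PNe_\nu
\]
defines a bounded operator on $X$, and $A_Xv_\nu=PAe_\nu$ for all $\nu$. By density, $A_XP=PA$ and $QA_X=AQ$. Taking exponentials completes the proof.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a complex separable Banach space with an unconditional Schauder decomposition, and let $G$ be an infinite countable subgroup of the unit circle. There is an invertible operator $T$ on $X$ such that:
\begin{itemize}
\item[\rm(a)] $T$ is topologically mixing, and it is chaotic if $G$ consists of roots of unity,
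\item[\rm(b)] $T$ has an ergodic invariant measure with full support for which it is isomorphic to $R_G$,
\item[\rm(c)] every $T$-invariant measure has discrete spectrum, with all eigenvalues in $G$; in particular, for every ergodic invariant measure, $T$ is a factor of $R_G$.
\end{itemize}
\end{thm}

\begin{proof}
Let $T=\exp(A_X)$. Since $P$ is continuous and has dense range, $T$ is topologically mixing by Theorem \ref{lone}(a). The vectors $Pf$, $f\in\B$, span a dense subspace, and $TPf=\ee(\lambda_f)Pf$. If $G$ consists of roots of unity, then all the vectors of that subspace are periodic. This proves (a).

The maps $P$ and $Q$ are injective and continuous, so they are Borel isomorphisms onto their images \cite[Section 15]{Ke}. By Lemma \ref{transfer}, each of them carries every invariant measure to an invariant measure which defines an isomorphic system.

Let $\mu$ be the measure of Theorem \ref{lone}(b). Its image under $P$ has full support, because $P$ has dense range. This proves (b). If $\mu'$ is any $T$-invariant measure on $X$, then Theorem \ref{czero} applies to its image under $Q$. This proves the first part of (c), and the second follows from the Halmos--von Neumann theorem.
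\end{proof}

In particular, we obtain the answer to the question stated in the introduction.

\begin{cor}\label{answer}
Every complex separable Banach space with an unconditional Schauder decomposition, and in particular $\ell^2$, supports an ergodic, chaotic and topologically mixing operator whose only weakly mixing invariant measures are the point masses at its fixed points. Moreover, the operator can be chosen so that each of its ergodic invariant measures either is carried by a periodic orbit or defines a system isomorphic to the dyadic odometer.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the group $G$ of all roots of unity whose order is a power of $2$. If $\mu$ is weakly mixing and has discrete spectrum, then $L^2(\mu)$ consists of constants, so $\mu$ is a point mass. For the last assertion, $R_G$ is the dyadic odometer, and every proper subgroup $G'$ of $G$ is finite, so that $R_{G'}$ is a cyclic permutation of a finite set.
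\end{proof}

\begin{rem}
The assumptions on $G$ cannot be weakened. The eigenvalues of an ergodic measure form a countable group, and an ergodic measure with discrete spectrum and finitely many eigenvalues has finite support.
\end{rem}

\begin{rem}
The operator of Theorem \ref{main} has no ergodic Gaussian measure with full support, since such a measure would be weakly mixing. Also, its unimodular eigenvalues lie in $G$. Indeed, suppose that $Tx=\zeta x$ with $x\ne0$ and $|\zeta|=1$. The Haar measure of the closed group generated by $\zeta$ is carried by $z\mapsto zx$ to an invariant measure having $\zeta$ as an eigenvalue, so $\zeta\in G$ by (c). Thus the Hilbert space result of \cite{GMM} quoted in the introduction extends to all the spaces of \cite{DFGP}.
\end{rem}

\begin{rem}
The conclusions of Theorem \ref{main} do not involve the scalar field. The complex spaces $c_0$ and $\ell^p$, $1\le p<\infty$, viewed as real spaces, are isomorphic to their real counterparts. Hence Theorem \ref{main} and Corollary \ref{answer} also hold on the real spaces $c_0$ and $\ell^p$, and in particular on real Hilbert space.
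\end{rem}

We close with the continuous-time version. A measure is \emph{invariant} for a $C_0$-semigroup if it is invariant under each of its operators. It is \emph{weakly mixing} if the only common eigenfunctions of these operators are the constants.

\begin{thm}\label{semigroup}
Every complex separable Banach space with an unconditional Schauder decomposition supports a uniformly continuous semigroup such that:
\begin{itemize}
\item[\rm(a)] the semigroup is topologically mixing and chaotic,
\item[\rm(b)] it has an ergodic invariant measure with full support,
\item[\rm(c)] all its weakly mixing invariant measures are point masses.
\end{itemize}
\end{thm}

\begin{proof}
Take $G$ as in Corollary \ref{answer} and consider $(\exp(tA_X))_{t\ge0}$. Assertion (a) follows from Theorem \ref{lone}(a), Lemma \ref{transfer} and Theorem \ref{main}(a).

Let $\mu$ be the measure of Theorem \ref{main}(b). For Borel sets $F\subseteq X$, put
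\[
\overline\mu(F)=\int_0^1\mu(\exp(-tA_X)F)\,dt.
\]
The integrand is $1$-periodic in $t$, so $\overline\mu$ is invariant for the semigroup. It has full support because $\mu$ has. If $F$ is invariant under all the operators $\exp(tA_X)$, then $\overline\mu(F)=\mu(F)\in\{0,1\}$. This proves (b).

Finally, let $\mu'$ be invariant for the semigroup. Applying the last assertion of Theorem \ref{czero} to its image under $Q$, we see that the common eigenfunctions span a dense subspace of $L^2(\mu')$. If $\mu'$ is weakly mixing, they are all constant, and so $\mu'$ is a point mass.
\end{proof}

\end{document}
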